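\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{abstract}
We show that an upper bound for $|\zeta(1+it)|$ forces the zeta function to take small values, as well as large ones, in every long interval. If $|\zeta(1+it)| \leq e^\gamma(\log_2 t+\log_3 t+A)$ up to height $H$, where $A \geq 0$, then both $|\zeta(1+it)|$ and $\zeta(2)/|\zeta(1+it)|$ reach $e^\gamma(\log_2 H + c e^{-A}\log_3 H - C)$ in each interval $[T,T+H]$ with $T \geq H$. As an unconditional consequence we gain a term $\log_4 T$, for arbitrarily large $T$, in the lower bound for the ratio of the largest to the smallest value of $|\zeta(1+it)|$ on $[1,T]$. The resonator is a Riesz product over a set of primes which is selected by methods from the theory of Sidon sets, and its coefficients may have either sign.
\end{abstract}

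\title[]{Large and small values of the Riemann zeta function on the 1-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

According to a conjecture of Granville and Soundararajan~\cite{gs}, the two quantities
$$
\max_{t \in [T,2T]} |\zeta(1+it)| \qquad \text{and} \qquad \max_{t \in [T,2T]} \frac{\zeta(2)}{|\zeta(1+it)|}
$$
are both of size
\begin{equation} \label{conj}
e^\gamma \left(\log_2 T + \log_3 T + C_1 + o(1)\right),
\end{equation}
where $C_1$ is an explicit constant.\footnote{Here $\log_j$ is the logarithm iterated $j$ times. All implied constants are absolute.} The lower bound for large values is known up to the constant, if one allows a longer interval. Following work of Levinson~\cite{lev} and of Granville and Soundararajan, it was proved by Aistleitner, Mahatab and Munsch~\cite{amm} that
\begin{equation} \label{amm}
\max_{t \in [\sqrt{T},T]} |\zeta(1+it)| \geq e^\gamma \left(\log_2 T + \log_3 T + \mathcal{O}(1)\right).
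\end{equation}
This removed a term $-\log_4 T$ from the bound in~\cite{gs}.

The ``long resonator'' which gives~\eqref{amm} produces off-diagonal terms that cannot be evaluated. They are discarded because they are non-negative. They cease to be so when $\zeta$ is replaced by $1/\zeta$, or when the interval is moved away from the origin, and both restrictions are pointed out in~\cite{amm} (see also~\cite{ammp}). For small values, and for large values in a prescribed interval $[T,2T]$, the bound in~\cite{gs} is only $e^\gamma(\log_2 T + \mathcal{O}(1))$. The best unconditional result on small values known to us is due to Dong, Yang, Zhao and Zhou~\cite{dyzz}, who recently showed that
\begin{equation} \label{dyzz}
\max_{t \in [T,T+H]} \frac{\zeta(2)}{|\zeta(1+it)|} \geq e^\gamma \left(\log_2 H + 0.62727\right)
\end{equation}
whenever $T \geq H$ and $H$ is large. They also obtain the triple logarithm for small values of $L(1,\chi)$ to almost all prime moduli. That argument averages over the modulus, and has no counterpart for the zeta function.

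We shall prove that if the second term in~\eqref{conj} is missing from these two problems, then $|\zeta(1+it)|$ must somewhere be larger than the conjecture permits. Let
$$
A(H) = \max \left\{0,~ \max_{100 \leq t \leq H} \left( e^{-\gamma} |\zeta(1+it)| - \log_2 t - \log_3 t \right) \right\}.
$$

\begin{theorem} \label{th1}
There are absolute constants $c,C>0$ such that for all sufficiently large $H$ and all $T \geq H$, both
$$
\max_{t \in [T,T+H]} |\zeta(1+it)| \qquad \text{and} \qquad \max_{t \in [T,T+H]} \frac{\zeta(2)}{|\zeta(1+it)|}
$$
are at least
$$
e^\gamma \left( \log_2 H + c\, e^{-A(H)} \log_3 H - C \right).
$$
\end{theorem}

Suppose that~\eqref{amm} is optimal up to the bounded term, as~\eqref{conj} predicts. Then $A(H)$ is bounded, and Theorem~\ref{th1} gives a second term of the conjectured order $\log_3 T$, in both directions and in every interval $[T,2T]$. Without any hypothesis, one can weigh the two possibilities against each other, with the following result.

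\begin{theorem} \label{th2}
There is a constant $C$ such that
$$
\frac{\max_{t \in [1,T]} |\zeta(1+it)|}{\min_{t \in [1,T]} |\zeta(1+it)|} \geq \frac{6 e^{2\gamma}}{\pi^2} (\log_2 T) \left( \log_2 T + \log_3 T + \log_4 T - C \right)
$$
for arbitrarily large values of $T$.
\end{theorem}

From~\eqref{amm} and~\eqref{dyzz} one gets this bound without the term $\log_4 T$. Both theorems fall short of the lower bound in~\eqref{conj}, which would give a further $\log_3 T$ in the place of our $\log_4 T$. In particular, we do not improve~\eqref{dyzz} by itself unconditionally, because the known upper bounds for $A(H)$ are too weak, even under the Riemann hypothesis.\\

We now describe the idea of the proof. For a finite set $P$ of primes and a vector $\nu \in \mathbb{Z}^P$ write
$$
\lambda(\nu) = \sum_{p \in P} \nu_p \log p, \qquad |\nu| = \sum_{p \in P} |\nu_p|.
$$
We call $P$ \emph{$\delta$-free} if $|\lambda(\varepsilon)| > \delta$ for every non-zero $\varepsilon \in \{-1,0,1\}^P$. Let $\delta$ be a fixed negative power of $H$. The spacing of the integers guarantees $\delta$-free sets of only about $\log H/\log_2 H$ small primes, and this is what confines a short resonator to the primes $p \ll \log H$. We do not know how to produce much larger $\delta$-free sets directly. However, if there are none, then the curve $t \mapsto (p^{it})_{p \leq X}$ can be covered by few small balls. It must then return close to its starting point unusually early, and at that moment $|\zeta(1+it)|$ is unusually large. If on the other hand large $\delta$-free sets exist, we use a Riesz product over such a set as a resonator. Its off-diagonal terms need not vanish, but each of them involves many primes, and their total is small in absolute value.

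The tools come from harmonic analysis, where $0$-free sets are called quasi-independent. The link between covering numbers and quasi-independent subsets is due to Pisier~\cite{pis}. Lemmas~\ref{cover} and~\ref{merge} below adapt arguments of Rudin~\cite{rud}, Pisier~\cite{pis} and Bourgain~\cite{bou} from exact to approximate relations. Suppressing long relations by lowering the amplitude of a Riesz product is a device familiar from the work of Drury~\cite{dru}. The combination of the pigeonhole principle and positivity in Lemma~\ref{ranks} follows~\cite{gs}.

\section{Proof of Theorem~\ref{th1}}

We quote two results. The first is from~\cite{gs}, in the form given in~\cite[Lemma 1]{amm}. Write $\zeta(s;Y) = \prod_{p \leq Y} (1-p^{-s})^{-1}$.

\begin{lemma} \label{euler}
If $V$ is large, $Y = \exp((\log V)^{10})$ and $V^{1/10} \leq t \leq V$, then
$$
\zeta(1+it) = \zeta(1+it;Y) \left(1 + \mathcal{O}(1/\log V)\right).
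$$
\end{lemma}

The second is a theorem of Mendelson and Vershynin~\cite[Theorem 1]{mv}. Let $\mathcal{F}$ be a family of functions from a finite set $P$ to $[-1,1]$. A set $S \subset P$ is \emph{$\kappa$-shattered} by $\mathcal{F}$ if there is a function $h$ on $S$ with the following property: for every $S' \subset S$, some $f \in \mathcal{F}$ satisfies $f \leq h$ on $S'$ and $f \geq h+\kappa$ on $S \setminus S'$. Let $v(\mathcal{F},\kappa)$ be the largest size of a $\kappa$-shattered set.

\begin{lemma} \label{mv}
There are absolute constants $c_0,C_0>0$ such that for every probability measure $\mu$ on $P$ and every $\eta \in (0,1)$, any subset of $\mathcal{F}$ which is $\eta$-separated in $L^2(\mu)$ has at most $(2/\eta)^{C_0 v(\mathcal{F},c_0\eta)}$ elements.
\end{lemma}

Our first step bounds covering numbers in terms of $\delta$-free sets.

\begin{lemma} \label{cover}
Let $P$ be a finite non-empty set of primes, let $U \geq 2$, and let $0 < \delta \leq 1/(U|P|)$. Let $r$ be the largest size of a $\delta$-free subset of $P$. Then for every $\eta \in (0,1/2]$ one can partition $[0,U]$ into $\exp(\mathcal{O}(\eta^{-3} r))$ classes, in such a way that any $t,t'$ in the same class satisfy
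$$
\sum_{p \in P} \big|p^{it} - p^{it'}\big|^2 \leq \eta^2 |P|.
$$
\end{lemma}

\begin{proof}
Note that $r \geq 1$. Consider the two families of functions $p \mapsto \cos(t \log p)$ and $p \mapsto \sin(t \log p)$, where $t \in [0,U]$. We claim that a set $S$ which is $\kappa$-shattered by one of them has size
\begin{equation} \label{shat}
s := |S| \ll \kappa^{-2} r.
\end{equation}
Given this, take a maximal $\eta/3$-separated subset of each family, with respect to the uniform measure on $P$, and classify $t$ according to the nearest element in each. By Lemma~\ref{mv} the number of classes is $\exp(\mathcal{O}(r\eta^{-2} \log(6/\eta)))$, as required.

For real numbers $b_p$, choose two members of the family according to the sign patterns of $(b_p)$ and $(-b_p)$, and subtract. This shows that
$$
\sup_{0 \leq u \leq U} \Big| \sum_{p \in S} b_p p^{iu} \Big| \geq \frac{\kappa}{2} \sum_{p \in S} |b_p|.
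$$
If $D(u) = \sum_{p \in S} b_p p^{iu}$ has complex coefficients, we apply this to the polynomials $(D(u) + \overline{D(-u)})/2$ and $(D(u) - \overline{D(-u)})/(2i)$. We find that $\sum |b_p| \leq K \sup_{|u| \leq U} |D(u)|$, where $K = 4/\kappa$. By the Hahn--Banach theorem, for every $\sigma \in \{-1,1\}^S$ there is a complex measure $\mu_\sigma$ on $[-U,U]$, of total variation at most $K$, such that $\int p^{iu} \,d\mu_\sigma(u) = \sigma_p$ for all $p \in S$. Put $f(t) = \sum_{p \in S} p^{it}$ and $f_\sigma(t) = \sum_{p \in S} \sigma_p p^{it}$. Then
$$
f(t) = \int f_\sigma(t+u) \,d\mu_\sigma(u).
$$
The probability density $\rho(t) = U/(\pi(U^2+t^2))$ satisfies $\rho(t-u) \leq 3\rho(t)$ for $|u| \leq U$. We apply Minkowski's inequality, average over $\sigma$, and use Khintchine's inequality. For every integer $w \geq 1$ this gives
\begin{equation} \label{khin}
\int_{-\infty}^\infty |f(t)|^w \rho(t) \,dt \leq 3 K^w (ws)^{w/2}.
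\end{equation}

Let $N_w$ be the number of $\varepsilon \in \{-1,0,1\}^S$ with $|\varepsilon| = w$ and $|\lambda(\varepsilon)| \leq 1/U$. The Fourier transform of $\rho$ is the positive function $e^{-U|\xi|}$. Expanding the power, we therefore have $\int (f+\overline{f})^w \rho \geq w!\, N_w/e$. Together with~\eqref{khin} and $w! \geq (w/e)^w$ this yields
$$
N_w \leq 9 \big(2eK \sqrt{s/w}\big)^w.
$$
Let $m = \lfloor s/(10^5 K^2) \rfloor$. If $m=0$ then~\eqref{shat} holds. Otherwise choose a subset $S' \subset S$ of size $m$ uniformly at random. It contains a given set of size $w$ with probability at most $(m/s)^w$, and
$$
\sum_{w \geq m/2} N_w (m/s)^w \leq 9 \sum_{w \geq 1} \big(2eK\sqrt{2m/s}\big)^w \leq 9 \sum_{w \geq 1} 40^{-w} < 1.
$$
Hence we can fix $S'$ such that every $\varepsilon \in \{-1,0,1\}^{S'}$ with $|\lambda(\varepsilon)| \leq 1/U$ has $|\varepsilon| < m/2$.

Take a maximal family of non-zero vectors $\varepsilon \in \{-1,0,1\}^{S'}$ which satisfy $|\lambda(\varepsilon)| \leq \delta$ and have pairwise disjoint supports. Their sum $\varepsilon^*$ satisfies $|\lambda(\varepsilon^*)| \leq |P|\delta \leq 1/U$, so the supports cover fewer than $m/2$ primes. By maximality the rest of $S'$ is $\delta$-free. Thus $m \leq 2r$, which proves~\eqref{shat}.
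\end{proof}

From now on $H$ is large, and we set
$$
L = \log_2 H, \qquad A = A(H), \qquad \delta_0 = H^{-1/3}.
$$
Let $X_0 = 2^{J_0}$ and $X_1 = 2^{J_1}$ be the largest powers of $2$ not exceeding $(\log H)/100$ and $\sqrt{L} \log H$, respectively. Then $J_0 \asymp J_1 \asymp L$ and $J_1 - J_0 \gg \log L$. For $j \geq 1$ let $P_j$ be the set of primes in $(2^{j-1},2^j]$, and let $r_j$ be the largest size of a $\delta_0$-free subset of $P_j$. By Chebyshev's estimate, $r_j \leq |P_j| \ll 2^j/j$. The next lemma is the only place where the definition of $A$ is used.

\begin{lemma} \label{ranks}
There is an absolute constant $c_1>0$ such that
$$
L \sum_{J_0 < j \leq J_1} \frac{r_j}{2^j} \geq c_1 e^{-A} \log L - \mathcal{O}(1).
$$
\end{lemma}

\begin{proof}
Fix $J$ with $J_0 < J \leq J_1$, and put $X = 2^J$. For each $j \leq J$ apply Lemma~\ref{cover} to $P_j$, with $U = H^{1/4}$ and $\eta = 2^{-1-(J-j)/6}$. The common refinement of these partitions has at most $e^E$ classes, where
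$$
E = C_2 \sum_{j \leq J} 2^{(J-j)/2} r_j \ll \frac{X}{\log X}
$$
and $C_2$ is an absolute constant. If $t$ is the difference of two points in the same class, then
\begin{equation} \label{close}
\sum_{p \leq X} \frac{|p^{it}-1|^2}{p} \ll \sum_{j \leq J} \frac{2^{-(J-j)/3}}{j} \ll \frac{1}{\log X}.
\end{equation}
Since $|1-p^{-1-it}|^2 = (1-1/p)^2 + |p^{it}-1|^2/p$, it follows from~\eqref{close} and Mertens' theorem that
\begin{equation} \label{short}
|\zeta(1+it;X)| \geq e^\gamma \log X - \mathcal{O}(1).
\end{equation}

Define $V$ by $\log V = 4E + \sqrt{X}$, and let $Y = \exp((\log V)^{10})$. We have $\log V \ll (\log H)/\sqrt{L}$, so $V \leq U$. Among the multiples of $\sqrt{V}$ in $[0,V]$ there are $N \geq V^{1/4}$ distinct points $t_1,\dots,t_N$ which lie in one class. For every prime $p$,
$$
\sum_{k \neq l} \cos((t_k-t_l)\log p) = \Big| \sum_k p^{it_k} \Big|^2 - N \geq -N.
$$
Thus one of the differences $t = |t_k - t_l| \in [\sqrt{V},V]$ satisfies
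$$
\sum_{X < p \leq Y} \frac{\cos(t \log p)}{p} \geq - \frac{1}{N-1} \sum_{p \leq Y} \frac{1}{p} \geq -\frac{1}{\log X}.
$$
The higher powers of the primes $p>X$ contribute $\mathcal{O}(1/X)$ to $\log|\zeta(1+it;Y)|$. By~\eqref{short} and Lemma~\ref{euler} we get $|\zeta(1+it)| \geq e^\gamma \log X - \mathcal{O}(1)$. As $100 \leq t \leq V \leq H$, the definition of $A$ now gives
$$
\log X \leq \log_2 V + \log_3 V + A + \mathcal{O}(1).
$$
Since $\log_2 V \ll L$, this means that $4E + \sqrt{X} \gg e^{-A} X/L$. After division by $X$ we obtain
$$
\sum_{j \leq J} 2^{-(J-j)/2}\, \frac{r_j}{2^j} + 2^{-J/2} \gg \frac{e^{-A}}{L}.
$$
Finally we sum over $J_0 < J \leq J_1$. Each term $r_j/2^j$ with $j > J_0$ receives a bounded total weight. All other terms on the left contribute
$$
\ll \sum_{j \leq J_0} \frac{2^{-(J_0-j)/2}}{j} + 2^{-J_0/2} \ll \frac{1}{L},
$$
and the lemma follows.
\end{proof}

We have to combine the free sets from the different blocks $P_j$ into a single one. For this, and again for the resonator, we need the following counting estimate.

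\begin{lemma} \label{count}
If $P$ is $\delta$-free, where $\delta>0$, then for every real $\xi$
$$
\sum_{\substack{\varepsilon \in \{-1,0,1\}^P \\ |\lambda(\varepsilon)-\xi| \leq \delta/2}} 2^{-|\varepsilon|} \leq 2.
$$
\end{lemma}

\begin{proof}
Let $\Phi \geq 0$ be the Fej\'er kernel on $\mathbb{R}$ with $\int \Phi(t) e^{i\xi t}\,dt = (1-|\xi|/\delta)_+$, and let
$$
Q(t) = \prod_{p \in P} (1+\cos(t \log p)) = \sum_\varepsilon 2^{-|\varepsilon|} e^{it\lambda(\varepsilon)} \geq 0.
$$
Since $P$ is $\delta$-free, $\int Q\Phi = 1$. Hence
$$
\sum_\varepsilon 2^{-|\varepsilon|} \left(1 - \frac{|\lambda(\varepsilon)-\xi|}{\delta}\right)_+ = \int_{-\infty}^\infty Q(t) \Phi(t) e^{-i\xi t}\,dt \leq 1. \qedhere
$$
\end{proof}

\begin{lemma} \label{merge}
Let $B_1,\dots,B_h$ be disjoint $\delta$-free sets of primes, whose sizes $n_i$ satisfy $n_1 \geq 300$ and $n_{i+1} \geq 10^4 n_i$. Then there are subsets $S_i \subset B_i$ with $|S_i| \geq n_i/34$ whose union is $\delta/(2n_h)$-free.
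\end{lemma}

\begin{proof}
For a vector $\nu$ indexed by primes, let $\nu^{(l)}$ be its restriction to $B_l$. Fix $i$, and let $\mathcal{N}_i$ be the set of integer vectors $\nu$ on $\bigcup_{l \neq i} B_l$ such that $|\nu^{(l)}| \leq n_i^2/n_l$ for all $l \neq i$. For integers $n,d$, the number of points of $\mathbb{Z}^n$ with $\ell^1$-norm at most $d$ is at most $2^{\min(n,d)} \binom{n+d}{d}$. Put $x = \max(n_i/n_l,n_l/n_i) \geq 10^{4|i-l|}$. The numbers $n_l$ and $n_i^2/n_l$ are $n_i/x$ and $n_i x$ in some order, so there are at most $(4ex^2)^{n_i/x}$ choices for $\nu^{(l)}$. Therefore
$$
\log |\mathcal{N}_i| \leq 2n_i \sum_{k \geq 1} \frac{\log(4e \cdot 10^{8k})}{10^{4k}} \leq \frac{n_i}{100}.
$$
Let $m_i = \lfloor n_i/16 \rfloor \geq n_i/17$. Call $\varepsilon \in \{-1,0,1\}^{B_i}$ \emph{bad} if $|\varepsilon| \geq m_i/2$ and $|\lambda(\varepsilon)+\lambda(\nu)| \leq \delta/2$ for some $\nu \in \mathcal{N}_i$. A random subset of $B_i$ of size $m_i$ contains the support of a given $\varepsilon$ with probability at most $16^{-|\varepsilon|}$. By Lemma~\ref{count}, the expected number of bad vectors supported on it is at most
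$$
2 |\mathcal{N}_i|\, 8^{-m_i/2} \leq 2 e^{n_i/100}\, 8^{-n_i/34} < 1.
$$
So there is a set $B_i' \subset B_i$ of size $m_i$ which supports no bad vector.

Having chosen all the sets $B_i'$, we call a non-zero vector $\varepsilon$ on $\bigcup_l B_l'$ with entries in $\{-1,0,1\}$ a \emph{relation} if $|\lambda(\varepsilon)| \leq \delta/(2n_h)$. It has \emph{type} $i$ if $n_l|\varepsilon^{(l)}| \leq n_i|\varepsilon^{(i)}|$ for all $l$. Every relation has at least one type $i$, and then $\varepsilon^{(i)} \neq 0$.

For each $i$ take a maximal family of relations of type $i$ whose restrictions to $B_i$ have pairwise disjoint supports. It has at most $n_i$ members, so its sum $\nu$ satisfies $|\lambda(\nu)| \leq \delta/2$. The entries of $\nu^{(i)}$ lie in $\{-1,0,1\}$, and for $l \neq i$ we have $|\nu^{(l)}| \leq (n_i/n_l)|\nu^{(i)}| \leq n_i^2/n_l$. As $\nu^{(i)}$ is not bad, it follows that $|\nu^{(i)}| < m_i/2$. Let $S_i$ be $B_i'$ with the support of $\nu^{(i)}$ removed, so that $|S_i| \geq m_i/2 \geq n_i/34$. A relation supported on $\bigcup_l S_l$ could be added to the family of its type. Hence there is no such relation.
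\end{proof}

We apply this as follows. In the sum in Lemma~\ref{ranks}, discard the indices with $r_j < 300$. They contribute $\mathcal{O}(1/X_0)$. Go through the other indices in increasing order, keep the first, and after that keep $j$ whenever $r_j \geq 10^4 r_i$, where $i$ is the index kept most recently. The indices skipped between $i$ and the next kept index (if any) contribute at most $10^4 r_i/2^i$. So the kept indices carry a fixed proportion of the remaining sum. Apply Lemma~\ref{merge} to $\delta_0$-free subsets of maximal size in the kept blocks. We obtain a set $S$ of primes in $(X_0,X_1]$, possibly empty, which is $\delta_1$-free for $\delta_1 = H^{-2/5}$ and satisfies
\begin{equation} \label{sumS}
L \sum_{p \in S} \frac{1}{p} \geq c_2 e^{-A} \log L - \mathcal{O}(1)
\end{equation}
with an absolute constant $c_2>0$.\\

We can now construct the resonator. Let $\omega = 1$ if we look for large values and $\omega=-1$ if we look for small ones. For $p \leq X_0$ put $M_p = \lceil \sqrt{X_0/p}\, \rceil$, and define
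$$
W(t) = \prod_{p \leq X_0} \Bigg( \sum_{|a| < M_p} \Big(1-\frac{|a|}{M_p}\Big) (\omega p^{it})^a \Bigg) \prod_{p \in S} \left(1 + \frac{\omega}{2} \cos(t \log p)\right).
$$
The factors in the first product are Fej\'er kernels, so $W \geq 0$. Multiplying out gives
\begin{equation} \label{expand}
W(t) = \sum_{a} \sum_{\varepsilon \in \{-1,0,1\}^S} \omega^{|a|+|\varepsilon|}\, b(a)\, 4^{-|\varepsilon|}\, e^{it(\lambda(a)+\lambda(\varepsilon))},
\end{equation}
where $a = (a_p)_{p \leq X_0}$ runs over the integer vectors with $|a_p| < M_p$, and $b(a) = \prod_p (1-|a_p|/M_p)$. Since $\log M_p \leq M_p-1 \leq \sqrt{X_0/p}$, the prime number theorem shows that
\begin{equation} \label{sizes}
\prod_{p \leq X_0} p^{M_p-1} \leq e^{3X_0} \leq H^{1/10}, \qquad \sum_a b(a) = \prod_{p \leq X_0} M_p \leq e^{3X_0/L}.
\end{equation}
Moreover $|S| \leq \pi(X_1) = o(\log H)$. So the absolute values of all the coefficients in~\eqref{expand} add up to $H^{o(1)}$.

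Fix a smooth function $\phi \geq 0$, supported in $[0,1]$, with integral $1$. Let $\mu$ be the probability measure $H^{-1}\phi((t-T)/H)\,dt$ on $[T,T+H]$. Uniformly in $T$ we have
\begin{equation} \label{decay}
\int e^{i\xi t}\,d\mu(t) \ll \frac{1}{1+(H\xi)^2}.
\end{equation}
For positive integers $n$ put
$$
I(n) = \int W(t)\, n^{-it} \,d\mu(t).
$$

First let $n \leq H^{1/10}$. Insert~\eqref{expand}, and sort the terms according to the size of $\xi = \lambda(a)+\lambda(\varepsilon)-\log n$. By unique factorization there is at most one term with $\xi=0$. Call its coefficient $d(n)$, with $d(n)=0$ if there is no such term. By~\eqref{decay}, the terms with $|\xi| > \delta_1/2$ contribute $\ll H^{-6/5+o(1)}$.

Suppose that $0 < |\xi| \leq \delta_1/2$. By~\eqref{sizes}, $\xi$ is the logarithm of a quotient of two distinct positive integers not exceeding $H^{1/5} X_1^{|\varepsilon|}$. Hence $|\xi| \geq H^{-1/5} X_1^{-|\varepsilon|}$, which forces $X_1^{|\varepsilon|} \geq H^{1/5}$. Since $\log X_1 \leq 2L$, we get
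$$
|\varepsilon| \geq k_0 := \frac{\log H}{10L}.
$$
For these terms we use $4^{-|\varepsilon|} \leq 2^{-k_0} 2^{-|\varepsilon|}$, and apply Lemma~\ref{count} to $S$ for each fixed $a$. Their total contribution is at most
$$
2^{1-k_0} \sum_a b(a) \leq 2 \exp\left( \Big(\frac{3}{100} - \frac{\log 2}{10}\Big) \frac{\log H}{L} \right) \leq 2H^{-1/(30L)}
$$
in absolute value. We conclude that
\begin{equation} \label{small}
I(n) = d(n) + \mathcal{O}\big(H^{-1/(30L)}\big) \qquad (n \leq H^{1/10}).
\end{equation}

For larger $n$ we only need an average bound. The sum of $1/n$ over those $n > H^{1/10}$ for which $\log n$ lies in a given interval of length $1/H$ is at most $H^{-1/10}+H^{-1}$. Applying this together with~\eqref{decay} to each term of~\eqref{expand}, we obtain
\begin{equation} \label{large}
\sum_{n > H^{1/10}} \frac{|I(n)|}{n} \ll H^{-1/10+o(1)}.
\end{equation}

We have $d(1)=1$, and the values of $d$ at prime powers are
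$$
d(p^k) = \omega^k \Big(1-\frac{k}{M_p}\Big)_+ \quad (p \leq X_0), \qquad d(p) = \frac{\omega}{4} \quad (p \in S),
$$
and zero in all other cases. Every prime power at which $d$ is non-zero is at most $H^{1/10}$. Now let $Y = \exp((\log 2T)^{10})$. The series
$$
\log|\zeta(1+it;Y)| = \operatorname{Re} \sum_{p \leq Y} \sum_{k \geq 1} \frac{p^{-ikt}}{kp^k}
$$
converges absolutely, so~\eqref{small} and~\eqref{large} give
\begin{align*}
I_1 &:= \int \omega \log|\zeta(1+it;Y)|\, W(t) \,d\mu(t) \\
&= \sum_{p \leq X_0} \sum_{k \geq 1} \frac{\omega^{k+1}}{kp^k} \Big(1-\frac{k}{M_p}\Big)_+ + \frac14 \sum_{p \in S} \frac1p + \mathcal{O}\Big(\frac{1}{L^2}\Big), \\
I_2 &:= \int W(t)\,d\mu(t) = 1 + \mathcal{O}\Big(\frac{1}{L^2}\Big).
\end{align*}
Replacing the factors $(1-k/M_p)_+$ by $1$ causes an error
$$
\ll \sum_{p \leq X_0} \frac{1}{pM_p} \leq \sum_{p \leq X_0} \frac{1}{\sqrt{pX_0}} \ll \frac1L.
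$$
Since $W \geq 0$, there is a point $t \in [T,T+H]$ at which
$$
\omega \log|\zeta(1+it;Y)| \geq \frac{I_1}{I_2} = -\omega \sum_{p \leq X_0} \log\Big(1-\frac{\omega}{p}\Big) + \frac14 \sum_{p \in S} \frac1p + \mathcal{O}\Big(\frac1L\Big).
$$
Lemma~\ref{euler}, with $V = 2T$, allows us to write $\zeta(1+it)$ on the left. By Mertens' theorem,
$$
\prod_{p \leq X_0} \Big(1-\frac{\omega}{p}\Big)^{-\omega} = \beta_\omega L + \mathcal{O}(1), \qquad \text{where } \beta_1 = e^\gamma, \quad \beta_{-1} = \frac{e^\gamma}{\zeta(2)}.
$$
Using $e^x \geq 1+x$ and then~\eqref{sumS}, we arrive at
$$
|\zeta(1+it)|^\omega \geq \beta_\omega \Big( L + \frac{L}{4} \sum_{p \in S} \frac1p - \mathcal{O}(1) \Big) \geq \beta_\omega \Big( L + \frac{c_2}{4} e^{-A} \log L - \mathcal{O}(1) \Big).
$$
The two choices of $\omega$ give the two assertions of Theorem~\ref{th1}.

\section{Proof of Theorem~\ref{th2}}

There are arbitrarily large $T$ for which
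\begin{equation} \label{up}
\max_{t \in [1,T]} |\zeta(1+it)| \geq e^\gamma \left(\log_2 T + \log_3 T + A(T) - \mathcal{O}(1)\right).
\end{equation}
If $A(T)$ is bounded, this follows from~\eqref{amm}. If it is unbounded, then there are arbitrarily large $T$ for which the maximum in the definition of $A(T)$ is attained at $t=T$, and~\eqref{up} holds for these.

Fix such a $T$, and put $B = \min(A(T),\log_4 T)$. We apply Theorem~\ref{th1} to the interval $[T/2,T]$. Since $A(T/2) \leq A(T)$ and $e^{-A(T)} \log_3 T \geq e^{-B}\log_3 T - 1$, we get
\begin{equation} \label{down}
\max_{t \in [1,T]} \frac{1}{|\zeta(1+it)|} \geq \frac{6e^\gamma}{\pi^2} \left(\log_2 T + c\, e^{-B} \log_3 T - \mathcal{O}(1)\right).
\end{equation}
Replace $A(T)$ by $B$ in~\eqref{up}, and multiply by~\eqref{down}. The ratio in Theorem~\ref{th2} is then at least
$$
\frac{6e^{2\gamma}}{\pi^2} (\log_2 T) \left( \log_2 T + \log_3 T + B + c\, e^{-B} \log_3 T - \mathcal{O}(1) \right).
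$$
For real $B$ and $x>0$ one has $B + xe^{-B} \geq 1 + \log x$. The choice $x = c \log_3 T$ completes the proof of Theorem~\ref{th2}.\\

We end with two remarks. The argument which follows Lemma~\ref{ranks} makes no use of $A(H)$. It shows unconditionally that both maxima in Theorem~\ref{th1} are at least
$$
e^\gamma \Big( L + c_3 L \sum_{J_0 < j \leq J_1} \frac{r_j}{2^j} - \mathcal{O}(1) \Big)
$$
for an absolute constant $c_3>0$. A second term of order $\log_3 H$ would therefore follow from a purely Diophantine statement: each block $P_j$ in our range contains a fixed positive proportion of primes whose subset products have logarithms more than $H^{-1/3}$ apart. There are only $H^{o(1)}$ such products, so one expects this to hold with room to spare, but we cannot prove it.

Secondly, our constant $c$ is small, since Lemmas~\ref{cover} and~\ref{merge} each retain only a fraction of the primes and the Riesz product has amplitude $1/2$. To reach the coefficient $1$ in~\eqref{conj} along these lines one would have to control almost all the primes up to about $\log H \log_2 H$. We do not see how to deduce such control from the boundedness of $A(H)$.

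\begin{thebibliography}{10}

\bibitem{amm}
C.~Aistleitner, K.~Mahatab and M.~Munsch, \emph{Extreme values of the Riemann zeta function on the 1-line}, Int. Math. Res. Not. IMRN 2019, no.~22, 6924--6932.

\bibitem{ammp}
C.~Aistleitner, K.~Mahatab, M.~Munsch and A.~Peyrot, \emph{On large values of $L(\sigma,\chi)$}, Q. J. Math. \textbf{70} (2019), 831--848.

\bibitem{bou}
J.~Bourgain, \emph{Sidon sets and Riesz products}, Ann. Inst. Fourier (Grenoble) \textbf{35} (1985), 137--148.

\bibitem{dyzz}
Z.~Dong, Q.~Yang, S.~Zhao and G.-L.~Zhou, \emph{Small values of zeta and $L$-functions for $1/2<\sigma\leq 1$}, preprint (2026), arXiv:2612.28127.

\bibitem{dru}
S.~W.~Drury, \emph{Sur les ensembles de Sidon}, C. R. Acad. Sci. Paris S\'er. A \textbf{271} (1970), 162--163.

\bibitem{gs}
A.~Granville and K.~Soundararajan, \emph{Extreme values of $|\zeta(1+it)|$}, in: The Riemann zeta function and related themes, Ramanujan Math. Soc. Lect. Notes Ser. \textbf{2} (2006), 65--80.

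\bibitem{lev}
N.~Levinson, \emph{$\Omega$-theorems for the Riemann zeta-function}, Acta Arith. \textbf{20} (1972), 317--330.

\bibitem{mv}
S.~Mendelson and R.~Vershynin, \emph{Entropy and the combinatorial dimension}, Invent. Math. \textbf{152} (2003), 37--55.

\bibitem{pis}
G.~Pisier, \emph{Arithmetic characterizations of Sidon sets}, Bull. Amer. Math. Soc. (N.S.) \textbf{8} (1983), 87--89.

\bibitem{rud}
W.~Rudin, \emph{Trigonometric series with gaps}, J. Math. Mech. \textbf{9} (1960), 203--227.

\end{thebibliography}

\end{document}
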